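\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\slack{\operatorname{sl}}
\newcommand\Polya{P{\'o}lya}

\title{Asymptotic distribution of the search cost in random weight-balanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weight-balanced (BB[$\alpha$]) search trees grown by random
insertions. We show that the expected cost of a search is $\mu\ln n+O(1)$, for
a constant $\mu$ strictly larger than the optimal $1/\ln2$, and that the cost
is asymptotically normal. To our knowledge, the existence of such a constant
was not known for any of the classical trees that are balanced by rotations.
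The proof cuts the tree into pieces that interact only through their numbers
of gaps, which form a \Polya{} urn. The main step is to find cuts that no later
rotation disturbs.

The same decomposition shows that the expected number of rotations per
insertion converges, as do the expected proportions of leaves, of protected
nodes and of all fringe subtrees.
\end{abstract}

\section{Introduction}

Balanced search trees are designed for the worst case, and their behaviour
under random insertions is an old open problem, see e.g.\
\cite{BY,Knuth,Sedgewick}. The basic questions are whether the expected search
cost is asymptotic to a constant times $\ln n$, and whether this constant is
the one for a perfectly balanced tree.

We answer both questions for the weight-balanced trees of Nievergelt and
Reingold \cite{NR}. The insertion algorithm has two parameters $\alpha$ and
$d$, and we allow every admissible pair (see Section~\ref{Swb} for
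definitions). Let $T_n$ be the tree built from $n-1$ random keys, so that it
has $n$ external nodes, or \emph{gaps}. Let
$H(x)=-x\ln x-(1-x)\ln(1-x)$.

\begin{thm}\label{main}
Let $D_n$ be the depth of a uniformly random gap of $T_n$, and let $P_n$ be the
sum of the depths of all gaps. There are constants $\mu$ and $\sigma^2>0$, with
\begin{equation}\label{mubounds}
\frac1{\ln 2}<\mu<\frac1{H(\alpha)},
\end{equation}
such that
\[
\E D_n=\mu\ln n+O(1),\qquad
\frac{D_n-\mu\ln n}{\sqrt{\ln n}}\stackrel{d}\longrightarrow\mathcal N(0,\sigma^2),
\qquad
\frac{P_n}{n\ln n}\stackrel{\rm a.s.}\longrightarrow\mu .
\]
\end{thm}

The method also applies to the bottom of the tree and to the cost of
rebalancing.

\begin{thm}\label{fringe}
For a binary tree $\tau$, let $F_n(\tau)$ be the number of nodes of $T_n$ whose
subtree has shape $\tau$. Let $Z_n$ be the number of rotations made when the
next key is inserted in $T_n$. Then $\E F_n(\tau)/n$ and $\E Z_n$ converge to
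finite limits.
\end{thm}

\begin{rem}
The constant $\mu$ is given by \eqref{constants} and \eqref{entropy} below. We
have no closed form for it. For the original choice $\alpha=1-\sqrt2/2$,
\eqref{mubounds} says that the search cost is asymptotic to $c\log_2n$ with
$1<c<1.147$. The same questions for AVL and red--black trees are not settled
here, see Section~\ref{Sother}.
\end{rem}

For weight-balanced trees, the best earlier bounds that we know of are
$\log_2n\le P_n/n\le \ln n/H(\alpha)$, which hold for every such tree
\cite{NR}. The average-case estimates in \cite{NR} assume, without proof, that
the balances of the nodes are uniformly distributed. Blum and Mehlhorn
\cite{BM} proved that the amortised number of rotations is bounded when
$\alpha<1-\sqrt2/2$ and $d$ is suitably chosen.

For other balanced trees the main tool has been the fringe analysis of Yao
\cite{Yao}, see \cite{BY,Burns}. It describes a bounded number of levels, and
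for AVL trees it leaves the probability of a rotation between $0.37$ and $0.73$
\cite{BGZ}. The depth is well understood when only subtrees of bounded size are
rebalanced \cite{PM}, and more generally for split trees
\cite{Devroye,Holmgren}, but these schemes have no logarithmic worst-case
bound.

\subsection{Weight-balanced trees and \Polya{} urns}

Throughout, $C$ and $\gamma$ are positive constants that may change from line
to line.

\subsubsection{A \Polya{} urn for the gaps}

The keys are i.i.d.\ uniform in $[0,1]$. Let $U$ be one more uniform point, the
\emph{mark}, which is not inserted. Given the relative order of the keys, the
mark lies in a uniformly random gap, so we take $D_n$ to be the depth of the
marked gap. We may also start from an arbitrary marked tree with $w$ gaps, by
placing its keys and its mark, in the prescribed order, at $w$ i.i.d.\ uniform
points.

When there are $n$ gaps, the keys and the mark cut $[0,1]$ into $n+1$
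\emph{cells}. Conditioning on the past always refers to the relative order of
the points (and the arrival times below), not to their values. We use the
following standard facts.
\begin{itemize}
\item[(U1)] Given the past, the next key is equally likely to fall in each
cell. Thus the numbers of cells in given intervals evolve as a \Polya{} urn. A
key with $i$ cells to its left and $j$ cells to its right has the conditional
distribution $\mathrm{Beta}(i,j)$.
\item[(U2)] When there are $n$ gaps, the proportion of gaps in every interval
between two keys (or $0$, $1$) is within $\varepsilon$ of its length, except
with probability $Ce^{-\gamma n\varepsilon^2}$. This is the
Dvoretzky--Kiefer--Wolfowitz inequality.
\item[(U3)] Let keys arrive in continuous time, at a rate equal to the number
of cells \cite{AK}. Then the cells split independently at rate 1. The number
$Y(t)$ of descendants of a cell is geometric with mean $e^t$, and $e^{-t}Y(t)$
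is a martingale with variance $1-e^{-t}$. If $I$ is an interval of cells at a
stopping time, then the relative ranks of the later keys in $I$ are independent
of their arrival times and of all arrivals outside $I$.
\end{itemize}

\subsubsection{Weight-balanced trees}\label{Swb}

We identify a node with the interval of $[0,1]$ that its subtree covers. The
\emph{weight} $|v|$ of a node is its number of gaps, and its \emph{balance} is
the weight of its left child divided by $|v|$. A tree is in BB[$\alpha$] if all
balances lie in $[\alpha,1-\alpha]$. A tree is \emph{perfect} if all balances
are $1/2$.

A new key is placed in its gap, and then the nodes on the search path are
examined from the bottom up. Suppose that $u$ is out of balance, with light
child $a$ and heavy child $(b,c)$, where $b$ is adjacent to $a$. (We show one
of two mirror cases.) Let $y=|b|/(|b|+|c|)$. If $y<d$ we make a \emph{single
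rotation} at $u$, and if $y>d$ a \emph{double rotation}, where $b=(b_1,b_2)$:
\[
(a,(b,c))\to((a,b),c),\qquad (a,((b_1,b_2),c))\to((a,b_1),(b_2,c)).
\]
Any fixed convention may be used for $y=d$. We call $(\alpha,d)$
\emph{admissible} if
\begin{equation}\label{adm}
0<\alpha\le1-\frac{\sqrt2}2,\qquad \frac1{2-\alpha}\le d\le\frac{1-2\alpha}{1-\alpha},
\end{equation}
and every insertion in a BB[$\alpha$] tree yields a BB[$\alpha$] tree. There is
an admissible $d$ for each $\alpha\in(2/11,1-\sqrt2/2]$ by \cite{BM}. The
original pair $(1-\sqrt2/2,\,2-\sqrt2)$ is admissible, and so is the pair
$(1/4,2/3)$ used in practice, with a double rotation for $y=d$ \cite{HY}.

A rotation at $u$ keeps the node $u$ and changes its key. It \emph{removes} the
heavy child, and in the double case also $b$, and it creates one or two
\emph{lower nodes}. Since $d\ge1/2$,
\begin{equation}\label{quarter}
\text{a rotation at $u$ removes only nodes of weight at least $|u|/4$.}
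\end{equation}
Until a node is removed, its subtree evolves as a weight-balanced tree of its
own.

\subsubsection{Cutting the tree}

Our starting point is the method of Holmgren and Janson \cite{HJ} for protected
nodes in $m$-ary search trees. They erase edges so that the tree falls into
pieces whose evolution does not depend on the other pieces. The pieces are then
balls in a \Polya{} urn, drawn in proportion to their numbers of gaps.

In a weight-balanced tree, a rotation above a piece may take it apart. We
therefore cut only at edges that will never be disturbed. Section~\ref{Srot}
shows that rotations at large nodes die out. Section~\ref{Sshield} shows that a
subtree in the middle of a large perfect subtree is never removed, provided
that the urn stays close to its mean. In Section~\ref{Sdepth} these cuts divide
the search path into independent parts. As for the regeneration times of
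Sznitman and Zerner \cite{SZ} for random walks, a cut is found by repeated
attempts, each of which looks into the future.

\section{Rotations at large nodes}\label{Srot}

The \emph{slack} of a balance $\rho$ is
$\slack(\rho)=\min(\rho,1-\rho)-\alpha$. For a rotation at $u$, let
$x=|a|/|u|$, let $y$ be as above, and in the double case let $z=|b_1|/|b|$. We
call these numbers the \emph{shares}. The new balances $\rho_0$ of $u$ and
$\rho_1,\rho_2$ of the lower nodes are
\begin{align*}
\text{single:}&\quad \rho_0=x+(1-x)y,\quad \rho_1=x/\rho_0;\\
\text{double:}&\quad \rho_0=x+(1-x)yz,\quad \rho_1=x/\rho_0,\quad
\rho_2=\frac{y(1-z)}{1-yz}.
\end{align*}
The node $u$ was balanced before the insertion, and its subtrees have already
been repaired. Hence the shares are within distance $1/|u|$ (in the maximum
norm) of
\[
\Sigma_1=\{\alpha\}\times[\alpha,d]\qquad\text{or}\qquad
\Sigma_2=\{\alpha\}\times[d,1-\alpha]\times[\alpha,1-\alpha],
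\]
respectively.

If all inequalities in \eqref{adm} are strict, then all new balances have
positive slack on these sets; this is the observation behind \cite{BM}. It
fails for both of the standard pairs of parameters. The following substitute
says that a rotation essentially cannot increase the number of nodes with small
slack.

\begin{Lemma}\label{Lslack}
There is $\delta>0$ such that the following hold.
\begin{itemize}
\item[(i)] Within distance $\delta$ of $\Sigma_1$, we have
$\slack(\rho_1)\ge\delta$ and $\rho_0\ge\alpha+\delta$.
\item[(ii)] Within distance $\delta$ of $\Sigma_2$, we have
$\slack(\rho_0)\ge\delta$ and $\max_{i=1,2}\slack(\rho_i)\ge\delta$.
\item[(iii)] For every $\varepsilon>0$ there are $\eta\in(0,\delta)$ and a
function $g(\rho)\in[0,1]$, depending only on $\slack(\rho)$, equal to $0$ for
slack at least $\delta$ and to $1$ for slack at most $\eta$, such that within
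distance $\eta$ of $\Sigma_2$,
\[
g(\rho_1)+g(\rho_2)\le g(z)+\varepsilon .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Note that $1-3\alpha+\alpha^2>0$. On $\Sigma_1$ we have
$\alpha(2-\alpha)\le\rho_0\le1-\alpha$, and thus
$\alpha<\rho_1\le1/(2-\alpha)<1-\alpha$.

On $\Sigma_2$ we have $\alpha<\rho_0\le\alpha+(1-\alpha)^3<1-\alpha$, and hence
$\rho_1>\alpha$. The inequality $\rho_1\le1-\alpha$ is equivalent to
$(1-\alpha)^2yz\ge\alpha^2$. By \eqref{adm},
$(1-\alpha)^2y\ge(1-\alpha)^2/(2-\alpha)\ge\alpha$, so the inequality holds, and
it is strict unless $z=\alpha$. Further, $\rho_2/(1-\rho_2)=(1-z)y/(1-y)$, so
\[
\frac{1-z}{1-\alpha}\le\frac{\rho_2}{1-\rho_2}\le\frac{(1-\alpha)^2}{\alpha}.
\]
Thus $\slack(\rho_2)>0$ unless $z=1-\alpha$. Now (i) and (ii) follow by
compactness.

For (iii), take an integer $J\ge1/\varepsilon$ and let $\delta_1=\delta$. Given
$\delta_j$, both $\rho_1$ and $\rho_2$ have positive slack on the compact set
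$\Sigma_2\cap\{\slack(z)\ge\delta_j/2\}$. Choose $0<\delta_{j+1}<\delta_j/2$ so
that both slacks are at least $\delta_{j+1}$ within distance $\delta_{j+1}$ of
this set. Let $\eta=\delta_J/2$ and
$g(\rho)=J^{-1}\#\{j\le J:\slack(\rho)<\delta_j\}$. Within distance $\eta$ of
$\Sigma_2$, if $\slack(z)\ge\delta_j$ with $j<J$, then both slacks are at least
$\delta_{j+1}$. Hence $g(\rho_i)\le g(z)+1/J$ for $i=1,2$, and one of the two
values is $0$ by (ii).
\end{proof}

\begin{Lemma}\label{Lroot}
For every initial marked BB[$\alpha$] tree, the probability of a rotation at
the root after time $t$ is at most $Ce^{-\gamma t}$. The constants do not depend
on the tree.
\end{Lemma}

\begin{proof}
Let $w$ be the initial weight. If there are at most $(w+1)e^{t/2}$ cells at
time $t$, then at least half of the initial cells have at most $2e^{t/2}$
descendants. By (U3) and Markov's inequality this has probability at most
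$4e^{-t/2}$. It therefore suffices to show, for large integers $k$, that the
root is rotated at a weight $n\ge k^3w$ with probability $O(k^{-1/3})$.

By (U2), except with probability $Ce^{-\gamma k}$, the following holds for all
$n\ge kw$: the balances of the root and its children are within $\delta/3$ of
the corresponding ratios of lengths. Assume this. Let $\xi_1$ be the key of the
root at weight $kw$, and $\xi_2$ its key after the next rotation at the root, if
there is one.

By Lemma~\ref{Lslack}(ii), a double rotation at the root is now the last one.
After a single rotation, Lemma~\ref{Lslack}(i) shows that the lower node, which
holds the old key of the root, is not itself rotated, and that it is the heavy
child in the next rotation at the root. If that rotation is single, the old key
returns. Consequently, every further rotation at the root finds $\xi_1$ or
$\xi_2$ there.

Say that a key is \emph{borderline} at weight $n$ if the proportion of cells to
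its left is within $2/n$ of $\alpha$ or $1-\alpha$. This holds for the key of the
root when the root is rotated. Suppose that there is such a rotation at a
weight at least $k^3w$. Distinguishing whether $\xi_2$ was installed before or
after weight $k^2w$, we see that one of the two keys, chosen at a stopping time
with weight $m$ say, is borderline at some weight $n\ge km$.

Given the past at that stopping time, this key $\xi$ has a Beta distribution
with both parameters at least $\alpha m$ and with sum $m+1$. Its density is thus
at most $C\sqrt m$. By (U1), the proportion $M_n$ of cells to its left is the
conditional expectation of $\xi$, and Doob's inequality gives
$\E\sup_{n\ge km}(M_n-\xi)^2\le C/(km)$. With $h=k^{-1/3}m^{-1/2}$, the
probability that $\xi$ is borderline at some $n\ge km$ is at most
\[
\frac{C}{kmh^2}+C\sqrt m\Bigl(h+\frac2{km}\Bigr)=O(k^{-1/3}).\qedhere
\]
\end{proof}

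\section{Subtrees that are never removed}\label{Sshield}

We use three constants, chosen in this order: an integer $L\ge2$, a small
$\theta\in(0,1/200)$, and a large power of two $K\ge1/\theta$. A marked tree is
\emph{good} if the mark lies in the first gap of the right half of a perfect
subtree $Q$ of weight $2^LK$. In this case, let $S$ be the subtree of weight $K$
that contains the mark. As a marked tree, $S$ is always the same, and we denote
it by $S_*$.

\subsection{A test for the urn}

Suppose that the tree is good at a stopping time, which we call time $0$. Let
$W(t)$ be $e^{-t}$ times the number of cells in the interval $S$ at time $t$.
Define $W_j^+(t)$ and $W_j^-(t)$ in the same way for the union of the first $j$
gaps (at time $0$) to the right and to the left of $S$, for those $j$ for which
they exist. For integers $h\ge0$, let
\[
\Delta_h=\sup_{h\le t\le h+1}\max\Bigl\{\frac{|W(t)-W(h)|}{K},\
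\max_{j,\pm}\frac{|W_j^\pm(t)-W_j^\pm(h)|}{K+j}\Bigr\}.
\]
The test \emph{fails} at time $h+1$ if $h$ is the first integer with
$\Delta_h>\frac\theta3(\frac23)^h$, and it \emph{succeeds} if there is no such
$h$.

By (U3), $W_j^\pm(h+1)-W_j^\pm(h)$ is a sum of $j$ independent centred variables
with variance at most $e^{-h}$. Apply Doob's $L^2$ inequality first in $t$, and
then in $j$ on each range $2^iK\le K+j<2^{i+1}K$. This gives
$\E\Delta_h^2\le Ce^{-h}/K$. Hence, whatever the tree is at time $0$,
\begin{equation}\label{fail}
\PP(\text{the test fails at time }h+1)\le\frac{C}{\theta^2K}\Bigl(\frac9{4e}\Bigr)^h .
\end{equation}
Since $9<4e$, we can take $K$ so large that the test succeeds with probability
at least $1/2$.

Let $\ell$ be the measure on $[0,1]$ that spreads mass 1 uniformly over each gap
present at time $0$. For an interval $v$ that contains $S$ or is disjoint from
$S$, let $r(v)$ be the $\ell$-measure of the smallest interval containing both
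$v$ and $S$. If the test succeeds, and the endpoints of $v$ are keys present at
time $t$ (or $0$, $1$), then the weight of $v$ at that time satisfies
\begin{equation}\label{tube}
\bigl|e^{-t}|v|-\ell(v)\bigr|\le8\theta\, r(v).
\end{equation}
Indeed, the error for $S$ is at most $\theta K+1\le2\theta K$. For a key at
$\ell$-distance $s$ from $S$, the normalised weight of the interval in between
lies between $W^\pm_{\lfloor s\rfloor}(t)$ and $W^\pm_{\lceil s\rceil}(t)$, so it
is within $3\theta(K+s)$ of $s$.

\begin{Lemma}\label{Lshield}
The constants can be chosen so that, if the test succeeds, no rotation is ever
made at the current parent or grandparent of $S$. In particular, $S$ is never
removed.
\end{Lemma}

\begin{proof}
Let $\kappa=\alpha/8<1/20$, take $\eta$ and $g$ from Lemma~\ref{Lslack} with
$\varepsilon=\kappa/4$, and choose $\beta>0$ with
$(2/\alpha)^\beta(1-\kappa/4)\le1$. For an internal node $v$ outside the subtree
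$S$, let $g(v)$ be the value of $g$ at the balance of $v$ computed with $\ell$
instead of the weights. Let
\[
\omega(v)=\frac{\ell(v)}{r(v)},\qquad
\chi(v)=\max\Bigl(\omega(v)-\frac1{10},\,0\Bigr),\qquad
\Psi=\sum_v g(v)\chi(v)\ell(v)^{-\beta},
\]
where the sum is over all such nodes. Ancestors of $S$ have $\omega=1$. Both
$\omega$ and $\chi$ are increasing with respect to inclusion.

\emph{The potential does not increase.}
Consider the process before the first rotation at the parent or grandparent of
$S$. A new leaf outside $S$ has $\ell\le1$ and thus $\chi=0$. Hence $\Psi$ can
change only by a rotation at a node $u$ outside $S$ with $\chi(u)>0$. Then
$K\le r(u)\le10\ell(u)$, and every interval involved in the rotation contains
$S$ or is disjoint from it. By \eqref{tube}, $|u|\ge K/20$, and the shares
computed with $\ell$ differ from the true ones by $O(\theta)$. So, for small
$\theta$ and large $K$, they are within $\eta$ of $\Sigma_1$ or $\Sigma_2$. In
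particular, $g(u)=1$ before the rotation.

In a single rotation the term of $u$ therefore cannot increase, and the term of
the lower node is $0$ by Lemma~\ref{Lslack}(i).

In a double rotation, the term of $u$ becomes $0$ by Lemma~\ref{Lslack}(ii), and
$b$ is removed. Thus $\Psi$ loses at least
\begin{equation}\label{loss}
\bigl(\chi(u)+g(b)\chi(b)\bigr)\ell(u)^{-\beta}.
\end{equation}
For small $\theta$, we have $\ell(b)\ge\ell(u)/5$ by \eqref{quarter}, and each
lower node $v$ has $\alpha/2\le\ell(v)/\ell(u)\le1-\alpha/2$. We claim that
\begin{equation}\label{chi}
\chi(v)\le(1-\kappa)\chi(u)+\chi(b).
\end{equation}
If $\omega(u)\ge3/4$, then $\omega(b)\ge\omega(u)/5$, so
$\chi(b)\ge1/20\ge\kappa\chi(u)$, and \eqref{chi} follows from
$\chi(v)\le\chi(u)$. If $\omega(u)<3/4$, then $u$ is disjoint from $S$, and
$s:=r(u)-\ell(u)$ exceeds $r(u)/4$. Hence
\[
\omega(v)\le\frac{(1-\alpha/2)\ell(u)}{(1-\alpha/2)\ell(u)+s}
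\le\Bigl(1-\frac{\alpha s}{2r(u)}\Bigr)\omega(u)\le(1-\kappa)\omega(u),
\]
and \eqref{chi} follows again.

By Lemma~\ref{Lslack}(iii) and \eqref{chi}, the two lower nodes contribute at
most $(2/\alpha)^\beta\ell(u)^{-\beta}$ times
\begin{align*}
\Bigl(g(b)+\frac\kappa4\Bigr)\bigl((1-\kappa)\chi(u)+\chi(b)\bigr)
&\le\Bigl(1-\frac\kappa2\Bigr)\chi(u)+g(b)\chi(b)\\
&\le\Bigl(1-\frac\kappa4\Bigr)\bigl(\chi(u)+g(b)\chi(b)\bigr),
\end{align*}
where we used $g\le1$ and $\chi(b)\le\chi(u)$. By the choice of $\beta$, this
contribution is at most \eqref{loss}.

\emph{The potential is initially small.}
At time $0$, $\ell$ is the weight, and the nodes of $Q$ have $g=0$. Every other
node has $r(v)\ge2^{L-1}K$, so it contributes only if $|v|\ge2^LK/20$. The nodes
with $\chi>0$ and weight in $[2^i,2^{i+1})$ lie in an interval of at most
$40\cdot2^i$ gaps. Each gap has a bounded number of ancestors with weight in
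this range, so the number of these nodes is bounded. Summing over $i$, we get
$\Psi\le C_0(2^LK)^{-\beta}$, where $C_0$ depends only on $\alpha$.

\emph{Conclusion.}
Suppose that a rotation is about to be made at the parent or grandparent $u$ of
$S$, for the first time. Then $|u|\le2|S|/\alpha^2$, and \eqref{tube} gives
$\ell(u)\le3K/\alpha^2$ and $g(u)=1$. Hence
$\Psi\ge\frac9{10}(3K/\alpha^2)^{-\beta}$. This is impossible if $L$ is chosen
with $C_02^{-L\beta}<\frac9{10}(3/\alpha^2)^{-\beta}$.
\end{proof}

\subsection{Good trees occur}

\begin{Lemma}\label{Lgood}
There is $p>0$ such that, from every marked BB[$\alpha$] tree, the process
becomes good before time $1$ with probability at least $p$.
\end{Lemma}

\begin{proof}
Let $q=2^LK$. If a node $v$ with sibling $w$ receives a key when
$|v|+1\le2|w|$, then their parent stays balanced, because $2/3<1-\alpha$. This
applies if $|v|\le|w|$. So keys that always go to the lighter child cause no
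rotation, and $q-1$ such keys turn a gap into a perfect tree of weight $q$. We
must do this without disturbing the ancestors of that gap.

Consider a path $v_0\subset\dots\subset v_m$, where $v_0$ is a gap and $v_{i-1}$
is a lighter child of $v_i$, with sibling $w_i$. Initially
$|w_i|\ge|v_{i-1}|\ge2^{i-1}$. Route keys from $v_m$ as follows, until $|v_0|=q$.
At $v_i$, go to $v_{i-1}$ if currently $|v_{i-1}|+1\le2|w_i|$, and otherwise go
to $w_i$, which then is lighter. At all other nodes go to a lighter child. This
causes no rotation at or below $v_m$.

Let $e_i$ be the number of keys that have entered $v_i$, and let $\bar w_i$ be
the initial weight of $w_i$. When the $f$th key enters $w_i$, we have
$2(\bar w_i+f-1)\le\bar w_i+e_{i-1}$. Hence $e_i+1\le\frac32(e_{i-1}+1)$, so
$e_i<q(3/2)^i$. Moreover, no key enters $w_i$ if $e_{i-1}<2^{i-1}$. Fix $i_0$
with $q(3/2)^{i_0}\le2^{i_0}$. Then all keys go to $v_{i_0}$, and there are
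fewer than $k:=2^{i_0}$ of them.

We take $m=i_0+3k$. Suppose that $v_i$, with $i\ge i_0+3$, is still present
before one of these insertions. The insertion causes rotations only at nodes
heavier than $v_i$. The weight of $v_{i-3}$ has at most doubled, so it is at most
$|v_i|/4$. By \eqref{quarter}, the subtree $v_{i-3}$ survives. Hence $v_{i_0}$
survives all the insertions, and $v_0$ becomes a perfect subtree of weight $q$.

Now let $G$ be the marked gap at time $0$, and fix an integer
$M\ge\alpha^{-m-1}$. After $2M$ keys have arrived in $G$, the middle gap of $G$
has an ancestor with weight in $(\alpha M,M]$. This ancestor is contained in
$G$, and by following lighter children from it we find a path
$v_0,\dots,v_m$ as above.

Put $M'=2M+k+1$. With probability bounded below, at least $M'$ keys arrive in
$G$ before time 1, and none arrives in the $4M'$ nearest gaps on either side. In
this case, a key outside $G$ causes rotations only at nodes that are disjoint
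from $G$ or heavier than $4M'$. By \eqref{quarter}, they remove no node inside
$G$ during the construction. Finally, by (U3), given the arrival times and the
arrivals outside $G$, each key in $G$ falls in a uniformly random gap of $G$,
and so does the mark. Thus, with conditional probability at least $(M')^{-k}$,
the keys after the first $2M$ follow the route above and the mark ends in the
required gap of $v_0$.
\end{proof}

\section{The depth in weight-balanced trees}\label{Sdepth}

\subsection{One cut}

Start from the empty tree or from $S_*$. Wait until the tree is good, and run
the test. If it fails, wait from the time of failure until the tree is good
again, and repeat. Let $t_*$ be the starting time of the test that succeeds, let
$S$ be its subtree, and let $\nu$ be the weight of the whole tree at time $t_*$.

For $n\ge\nu$, let $I_n$ and $A_n$ be the weight and the depth of $S$ when the
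whole tree has weight $n$. Let $\Gamma$ consist of $\nu$ and of the trees at all
weights $n\ge\nu$, with the subtree $S$ replaced by an external node labelled
$I_n$. By (U2), $I_n/n$ converges a.s.\ to the length $V$ of $S$. We put
$X=-\ln V$.

\begin{Lemma}\label{Lcut}
The following hold.
\begin{itemize}
\item[(i)] The variables $t_*$ and $\ln\nu$ have exponential tails. For
$n\ge\nu$, we have $1/\nu\le I_n/n\le1/2$ and $1\le A_n\le C\ln\nu$.
\item[(ii)] The sequence of marked trees through which $S$ passes is distributed
as the insertion process started from $S_*$, and it is independent of $\Gamma$.
\item[(iii)] Let $\mathcal B_n$ be the event that $\nu\le n^{1/6}$, that no
ancestor of $S$ is rotated after weight $n$, and that the error in
\textup{(U2)} is at most $m^{-1/3}$ at every weight $m\ge n$. Then
$\PP(\mathcal B_n^c)\le Ce^{-\gamma\sqrt{\ln n}}$.
\end{itemize}
\end{Lemma}

\begin{proof}
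(i) Let $\zeta$ be the total duration of a waiting period and the following
test. By Lemma~\ref{Lgood} and \eqref{fail}, for small $\gamma$, the conditional
expectation of $e^{\gamma\zeta}\mathbf 1\{\text{the test fails}\}$ given the
past is at most $3/4$. The waiting periods have uniformly exponential tails, so
summing over the number of failures gives $\E e^{\gamma t_*}<\infty$. The
expected weight at time $\frac12\ln n$ is $O(\sqrt n)$, and hence
$\PP(\nu>n)\le Cn^{-\gamma}$.

By \eqref{tube} for $S$ and for $[0,1]$, we have
$K/(2\nu)\le I_n/n\le2K/\nu$, and $\nu\ge4K$. The bound on $A_n$ follows from
$I_n/n\le(1-\alpha)^{A_n}$.

(ii) Condition on the past at the start of the $j$th test. The outcome of the
test is determined by the arrival times in $S$ and the arrivals outside $S$. On
success, these also determine $\Gamma$. Indeed, by Lemma~\ref{Lshield}, the
rotations outside $S$ use no information about $S$ except its weight, and they
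leave its subtree intact. By (U3), the relative ranks of the keys in $S$ are
independent of these data. Now sum over $j$.

(iii) Let $j=\lfloor\frac12\sqrt{\ln n}\rfloor$. For $s=j,2j,\dots,j^2$, apply
Lemma~\ref{Lroot} to the subtree of each of the first $j$ nodes on the path to
the mark at time $s$. Except with probability $Cj^2e^{-\gamma j}$, none of these
nodes is rotated after time $s+j$, unless it has been removed in between. Assume
this. By (i), we may also assume that $t_*\le j$ and that $A_m\le j$ for all
$m$.

We claim that no ancestor of $S$ at depth less than $i$ is rotated after time
$(i+1)j$, for $0\le i\le j$. This is trivial for $i=0$. Suppose that it holds for
some $i<j$. If $S$ has an ancestor at depth $i$ at time $(i+1)j$, then that node
is never removed and stays at depth $i$, so it is not rotated after time
$(i+2)j$. If $S$ has no such ancestor, it never gets one. This proves the claim.

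Thus no ancestor is rotated after time $j(j+1)$. The weight at that time is at
least $n$ with probability at most $Ce^{j(j+1)}/n$. The other two conditions in
$\mathcal B_n$ are covered by (i) and (U2).
\end{proof}

By (iii), the ancestors of $S$ and their keys are a.s.\ eventually fixed. Thus
$A_n$ is eventually equal to some $A$, and the balances of the $A$ ancestors
converge. Each limit is a ratio $(\xi'-\xi)/(\xi''-\xi)$ formed from three keys
(or $0$, $1$), and $V$ is the distance between two keys. There are only
countably many choices of keys, so the limiting balances and $X$ have no atoms.

Define the error $e(n)=|A_n-A|+|\ln(n/I_n)-X|$ for $n\ge\nu$, and $e(n)=\ln\nu$
for $n<\nu$. Let $e^*(n)=\sup_{m\ge n}e(m)$. We always have
$e^*(n)\le C\ln\nu$, and on $\mathcal B_n$ we have
$e^*(n)\le\nu n^{-1/3}\le n^{-1/6}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
\E e^*(n)\le Ce^{-\gamma\sqrt{\ln n}} .
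\end{equation}

\subsection{Proof of Theorem \ref{main}}

Make a cut in the process $(T_n)$. Give the insertion process inside $S$ new,
independent arrival times, make a cut in that process, and continue. By
Lemma~\ref{Lcut}(ii) we obtain independent $\Gamma_0,\Gamma_1,\dots$, where
$\Gamma_1,\Gamma_2,\dots$ are identically distributed. A superscript $(i)$
refers to $\Gamma_i$. Define
\begin{equation}\label{constants}
\mu=\frac{\E A^{(1)}}{\E X^{(1)}},\qquad
\sigma^2=\frac{\E\bigl(A^{(1)}-\mu X^{(1)}\bigr)^2}{\E X^{(1)}} .
\end{equation}
These are finite by Lemma~\ref{Lcut}(i). Since $A^{(1)}$ is an integer and
$X^{(1)}$ has no atoms, $\sigma^2>0$.

Given $n$, let $n_0=n$, and let $n_{i+1}=I^{(i)}_{n_i}$ as long as
$n_i\ge\nu^{(i)}$. Let $N$ be the first $i$ with $n_i<\nu^{(i)}$. Then $N$ is a
stopping time for $(\Gamma_i)$, and
\begin{equation}\label{halve}
n_i\ge2^{N-i},\qquad N\le\log_2n .
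\end{equation}
The depth $D_n$ is $\sum_{i<N}A^{(i)}_{n_i}$ plus the depth of the mark in a
BB[$\alpha$] tree of weight $n_N$. Similarly,
$\ln n=\sum_{i<N}\ln(n_i/n_{i+1})+\ln n_N$. The last term in each expression is
$O(\ln\nu^{(N)})$, as are $A^{(N)}$ and $X^{(N)}$. Hence
\begin{equation}\label{sums}
\Bigl|D_n-\sum_{i=0}^NA^{(i)}\Bigr|+\Bigl|\ln n-\sum_{i=0}^NX^{(i)}\Bigr|\le CR_n,
\qquad R_n:=\sum_{i=0}^Ne^{(i)}(n_i).
\end{equation}
The event $\{N\ge i\}$ and the value $n_i$ are independent of $\Gamma_i$. So
\eqref{err} and \eqref{halve} give
\begin{equation}\label{ER}
\E R_n\le C\E\sum_{i=0}^Ne^{-\gamma\sqrt{\ln n_i}}
\le C\sum_{j\ge0}e^{-\gamma\sqrt{j\ln2}}=O(1).
\end{equation}
Wald's identity now yields $\E D_n=\E A^{(1)}\E N+O(1)$ and
$\ln n=\E X^{(1)}\E N+O(1)$. Thus $\E D_n=\mu\ln n+O(1)$.

Next, for every fixed $j$, \eqref{halve} gives
\[
R_n\le\sum_{i\le\log_2n}e^{*(i)}(2^j)+Cj\max_{i\le\log_2n}\ln\nu^{(i)} .
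\]
By the strong law of large numbers,
$\limsup_nR_n/\log_2n\le\E e^{*(1)}(2^j)$ a.s. Letting $j\to\infty$, we get
$R_n=o(\ln n)$ a.s. By \eqref{sums} and the strong law again,
$N/\ln n\to1/\E X^{(1)}$ and $D_n/\ln n\to\mu$ a.s. Moreover, by \eqref{sums}
and \eqref{ER},
\[
D_n-\mu\ln n-\sum_{i=1}^N\bigl(A^{(i)}-\mu X^{(i)}\bigr)
\]
is bounded in $L^1$. The normal limit follows from Anscombe's theorem for
randomly indexed sums, see e.g.\ \cite{Gut}.

Let $\mathcal F_n$ be generated by the relative order of the first $n-1$ keys.
Then $P_n/(n\ln n)=\E(D_n/\ln n\mid\mathcal F_n)$, and $D_n/\ln n$ is bounded.
The dominated convergence theorem for conditional expectations along a
filtration gives $P_n/(n\ln n)\to\mu$ a.s.

It remains to prove \eqref{mubounds}. For a continuous function $f$, let
$\Phi_n(f)$ be the sum of $f$ over the balances on the path to the mark in
$T_n$. Let $\Phi^{(i)}(f)$ be its sum over the $A^{(i)}$ limiting balances in
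$\Gamma_i$. Then $\int f\,d\pi:=\E\Phi^{(1)}(f)/\E A^{(1)}$ defines a probability
measure $\pi$ on $[\alpha,1-\alpha]$ without atoms.

The proof of $D_n/\ln n\to\mu$ used only that the errors tend to $0$ a.s.\ and
are $O(\ln\nu)$. It therefore also gives $\Phi_n(f)/\ln n\to\mu\int f\,d\pi$ a.s.
The marked gap is uniform, so the chain rule for entropy gives
$\E\Phi_n(H)=\ln n$. By bounded convergence,
\begin{equation}\label{entropy}
\frac1\mu=\int H\,d\pi .
\end{equation}
Since $\pi$ has no atoms, this integral lies strictly between $H(\alpha)$ and
$\ln2$. \qed

\section{Fringe subtrees and rotations}

\begin{proof}[Proof of Theorem \ref{fringe}]
For the process started from $S_*$, let $a(n)$ be the probability that the mark
lies in a subtree of shape $\tau$ at weight $n$. Put $a(n)=0$ for $n<K$. An
insertion can change this event only if the key falls in a node of weight at
most $|\tau|$ that contains the mark, or if a rotation removes or creates such a
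node. By \eqref{quarter} and the balance condition, the key then falls within a
bounded number of cells from the mark. Hence $|a(n+1)-a(n)|\le C/n$.

Extend $a$ by linear interpolation, and let $\phi(t)=a(e^t)$. This function is
bounded and Lipschitz, and it vanishes for $t\le0$. If $\nu\le n/|\tau|$, then
$I_n\ge|\tau|$, so any copy of $\tau$ that contains the mark lies in $S$. By
Lemma~\ref{Lcut} and \eqref{err},
\begin{equation}\label{renewal}
\phi(t)=\E\phi\bigl(t-X^{(1)}\bigr)+\psi(t),\qquad
|\psi(t)|\le Ce^{-\gamma\sqrt t}\quad(t\ge0).
\end{equation}
The function $\psi$ is continuous, and thus directly Riemann integrable. The
variable $X^{(1)}$ is positive and non-lattice, with finite mean. The key
renewal theorem \cite{Gut} shows that $a(n)$ converges.

Distinct copies of $\tau$ are disjoint, so the corresponding probability for
$T_n$ is $|\tau|\E F_n(\tau)/n$. By Lemma~\ref{Lcut} it equals
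$\E[a(I^{(0)}_n);\,n\ge\nu^{(0)}]+o(1)$. Since $I^{(0)}_n\to\infty$ a.s., it has
the same limit as $a(n)$.

For the rotations, we may take the next key to be $U$. Rotations below a node do
not change the weights of its children. Hence $Z_n$ is the number of
\emph{critical} nodes, meaning nodes on the path to the mark that go out of
balance if the marked gap is split. For fixed $w$, the expected number of
critical nodes of weight at most $w$ is a finite linear combination of the
$\E F_n(\tau)/n$, so it converges. It remains to show that heavier nodes
contribute little, uniformly in $n$.

Consider one cut, and let $m=\lceil n^{1/30}\rceil$. On
$\mathcal B_m\cap\mathcal B_n$, an ancestor of $S$ at weight $n$ has its key and
its endpoints among the first $m$ keys (and $0$, $1$). Its length is at least
$n^{-1/6}$. If it is critical, its ratio of lengths is therefore within
$Cn^{-1/6}$ of $\alpha$ or $1-\alpha$. A union bound over triples of keys shows
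that this has probability $O(m^3n^{-1/6})=O(n^{-1/15})$.

Count the critical ancestors of $S$ if $n\ge\nu$, and all nodes on the path if
$n<\nu$. This count is $O(\ln\nu)$, so by the above its expectation is at most
$Ce^{-\gamma\sqrt{\ln n}}$. A node heavier than $w$ belongs to a part of the
path with $n_i>w$. As in \eqref{ER}, the expected number of critical nodes
heavier than $w$ is thus at most
$C\sum_{j\ge\lfloor\log_2w\rfloor}e^{-\gamma\sqrt j}$, which tends to $0$ as
$w\to\infty$.
\end{proof}

\begin{rem}
A leaf has weight 2, and the parent of a leaf has weight at most $2/\alpha$.
Hence Theorem~\ref{fringe} shows that the expected proportions of leaves and of
the two-protected nodes studied in \cite{HJ} converge.
\end{rem}

\section{Other parameters and other trees}\label{Sother}

We conjecture that $P_n/n-\mu\ln n$ converges a.s.\ to a non-degenerate limit,
as it does for ordinary binary search trees, and that the height of $T_n$
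divided by $\ln n$ converges. Both statements concern several search paths at
once, whereas we have made cuts along one path only.

In AVL and red--black trees, rotations are triggered by heights or colours. The
urn makes ratios of weights settle down, but it gives no such control of
differences of heights, and we know no analogue of Lemma~\ref{Lroot} for these
trees. The existence of the constant $\mu$ remains open for them.

\begin{thebibliography}{99}\small

\bibitem{AK} K. B. Athreya and S. Karlin, Embedding of urn schemes into
continuous time Markov branching processes and related limit theorems.
\emph{Ann. Math. Statist.} 39 (1968), 1801--1817.

\bibitem{BY} R. A. Baeza-Yates, Fringe analysis revisited. \emph{ACM Comput.
Surv.} 27 (1995), 109--119.

\bibitem{BGZ} R. Baeza-Yates, G. H. Gonnet and N. Ziviani, Improved bounds for
the expected behaviour of AVL trees. \emph{BIT} 32 (1992), 297--315.

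\bibitem{BM} N. Blum and K. Mehlhorn, On the average number of rebalancing
operations in weight-balanced trees. \emph{Theoret. Comput. Sci.} 11 (1980),
303--320.

\bibitem{Burns} B. Chauvin, D. Gardy, N. Pouyanne and D.-H. Ton-That, B-urns.
arXiv:1408.2069.

\bibitem{Devroye} L. Devroye, Universal limit laws for depths in random trees.
\emph{SIAM J. Comput.} 28 (1998), 409--432.

\bibitem{Gut} A. Gut, \emph{Stopped Random Walks}. 2nd ed., Springer, 2009.

\bibitem{HY} Y. Hirai and K. Yamamoto, Balancing weight-balanced trees.
\emph{J. Funct. Programming} 21 (2011), 287--307.

\bibitem{Holmgren} C. Holmgren, Novel characteristics of split trees by use of
renewal theory. arXiv:1005.4594.

\bibitem{HJ} C. Holmgren and S. Janson, Asymptotic distribution of
two-protected nodes in ternary search trees. arXiv:1403.5573.

\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming, Vol. 3:
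Sorting and Searching}. 2nd ed., Addison-Wesley, 1998, Section 6.2.3.

\bibitem{NR} J. Nievergelt and E. M. Reingold, Binary search trees of bounded
balance. \emph{SIAM J. Comput.} 2 (1973), 33--43.

\bibitem{PM} P. V. Poblete and J. I. Munro, The analysis of a fringe heuristic
for binary search trees. \emph{J. Algorithms} 6 (1985), 336--350.

\bibitem{Sedgewick} R. Sedgewick, Left-leaning red-black trees. Manuscript,
Princeton University, 2008.

\bibitem{SZ} A.-S. Sznitman and M. Zerner, A law of large numbers for random
walks in random environment. \emph{Ann. Probab.} 27 (1999), 1851--1869.

\bibitem{Yao} A. C.-C. Yao, On random 2--3 trees. \emph{Acta Inform.} 9 (1978),
159--170.

\end{thebibliography}
\end{document}
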